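# Intersection cohomology of torus actions of arbitrary complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the intersection cohomology, with its Hodge structure, of every complete normal variety with a torus action, of any complexity. The input is a finite set of lattice polytopes, together with the cohomology of the strata of a normal crossing divisor on the rational quotient. As consequences we obtain a closed formula for the off-diagonal Hodge numbers for a large class of quotients, and we show that the intersection Betti numbers of the closure of a hyperplane arrangement complement in any complete toric variety depend only on the matroid and the fan. We also prove the strong decomposition theorem over finite fields in complexity one, answering a question of Agustín Vicente, Bonala and Langlois.

## 1. Introduction

### 1.1. Previous results

Let $X$ be a normal variety of dimension $n$ with an effective action of a torus $T$. Its *complexity* is $c=n-\dim T$. Outside §6 we work over $\mathbb C$ with rational coefficients.

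For $c=0$, the intersection Betti numbers of a complete $X$ are given by Stanley's toric $h$-polynomial; see [BBFK]. For $c=1$, Agustín Vicente and Langlois treated varieties with a global quotient [AL1] and then gave an algorithm for all complete varieties [AL2]. With Bonala they obtained a closed formula [ABL].

The proofs in [AL2, ABL] use the fact that the rational quotient map is undefined on only finitely many orbits. This fails for $c\ge2$. In higher complexity special families have been computed, such as matroid Schubert varieties [PXY, BHMPW] and certain symmetric hypersurfaces [Kim]. I know of no general computation in terms of the quotient and polyhedral data. This paper gives one.

### 1.2. The input

Let $M$ be the character lattice of $T$ and $N$ its dual. A *base* of $X$ consists of

- a smooth projective variety $Y$ of dimension $c$ with a simple normal crossing divisor $D=D_1+\dots+D_r$;
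- an equivariant open embedding $X^\circ:=(Y\setminus D)\times T\hookrightarrow X$.

For $I\subseteq\{1,\dots,r\}$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=Y$. The *cohomology diagram* of the base consists of the groups $H^*(D_I)$ and, for $i\notin I$, the restriction and Gysin maps
$$\operatorname{res}:H^*(D_I)\to H^*(D_{I\cup i}),\qquad \operatorname{gys}:H^*(D_{I\cup i})\to H^{*+2}(D_I).$$

A homogeneous unit on $X^\circ$ has the form $u=f\chi^m$, with $f$ a unit on $Y\setminus D$ and $m\in M$. Its *exponent* is $(m,\operatorname{ord}_{D_1}f,\dots,\operatorname{ord}_{D_r}f)\in M\times\mathbb Z^r$.

A *presentation* of a projective $X$ is a list of homogeneous units such that $[u_0:\dots:u_s]$ extends to a finite morphism $X\to\mathbb P^s$. A presentation of an affine $X$ is such a list with $u_0=1$ for which $(u_1,\dots,u_s)$ extends to a finite morphism $X\to\mathbb A^s$. In both cases let $\Delta$ be the convex hull of the exponents. Presentations always exist (Lemma 2.1).

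### 1.3. The linear algebra

Put $\psi(v)=-\min_{e\in\Delta}\langle e,v\rangle$. Let $\Sigma_\Delta$ be the fan of domains of linearity of $\psi$ on $N_{\mathbb R}\times\mathbb R^r_{\ge0}$. Its cones are pointed, because finiteness forces $\Delta$ to have full-dimensional image in $M_{\mathbb R}$. Choose a projective unimodular refinement $\Sigma$. We identify a cone of $\Sigma$ with its set of rays.

Let $v_\rho$ be the primitive generator of a ray $\rho$, and let $v_{\rho,1},\dots,v_{\rho,r}$ be its last $r$ coordinates. For a cone $\tau$, let $I(\tau)$ be the set of $i$ with $v_{\rho,i}>0$ for some $\rho\in\tau$. Take variables $x_\rho$ of degree $2$ and put
$$t_i=\sum_\rho v_{\rho,i}\,x_\rho,\qquad \theta_m=\sum_\rho\langle(m,0),v_\rho\rangle x_\rho\quad(m\in M),\qquad L=\sum_\rho\psi(v_\rho)x_\rho .$$

For $\sigma\in\Sigma$, let $R_\sigma$ be the quotient of $\mathbb Q[x_\rho]$ by the monomials $x^a$ with $\sigma\cup\operatorname{supp}a\notin\Sigma$. Let $R_\sigma(I)$ be the ideal spanned by the remaining monomials with $I\subseteq I(\sigma\cup\operatorname{supp}a)$. Set
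$$A_\sigma(I)=R_\sigma(I)\Big/\sum_m\theta_mR_\sigma(I),\qquad B_\sigma=\Big(\bigoplus_I A_\sigma(I)\otimes H^*(D_I)\Big)\Big/\sim .$$
The relations are, for $i\notin I$,
$$\begin{aligned}
a\otimes\operatorname{res}\alpha&\sim a\otimes\alpha &&\big(a\in A_\sigma(I\cup i),\ \alpha\in H^*(D_I)\big),\\
a\otimes\operatorname{gys}\beta&\sim t_ia\otimes\beta &&\big(a\in A_\sigma(I),\ \beta\in H^*(D_{I\cup i})\big).
\end{aligned}\tag{1}$$
Give each $x_\rho$ Hodge type $(1,1)$. Then $B_\sigma$ is a graded Hodge structure with an action of $L$. It is finite-dimensional by Proposition 3.1. For $\sigma\subseteq\tau$, the quotient map $R_\sigma\to R_\tau$ induces a map $B_\sigma\to B_\tau$.

A finite-dimensional graded $\mathbb Q[L]$-module $B$ is a sum of cyclic modules, which we call *strings*. A string occupying the degrees $a,a+2,\dots,b$ has *centre* $(a+b)/2$. Let $P_qB$ be the sum of the strings with centre at most $q$. This does not depend on the decomposition, since
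$$P_qB^k=\sum_{j\ge0}B^k\cap\operatorname{im}L^j\cap\ker L^{q-k+j+1},$$
where $\ker L^e=0$ for $e\le0$; compare [AHL]. Put $\operatorname{Gr}_q=P_q/P_{q-1}$.

Fix an order on the rays. In the complexes below, the differentials are the alternating sums of the maps $B_\sigma\to B_{\sigma\cup\rho}$.

### 1.4. Results

**Theorem A.** *Let $X$ be a projective normal $T$-variety of any complexity, with a presentation. For every $k$ there is an exact sequence of Hodge structures*
$$0\to IH^k(X)\to\operatorname{Gr}_nB^k_\emptyset\to\bigoplus_{|\sigma|=1}\operatorname{Gr}_nB^k_\sigma\to\bigoplus_{|\sigma|=2}\operatorname{Gr}_nB^k_\sigma\to\cdots .$$
*In particular, $\dim IH^k(X)=\sum_{\sigma\in\Sigma}(-1)^{|\sigma|}\dim\operatorname{Gr}_nB^k_\sigma$.*

For an affine presentation we have $\psi\ge0$. Call a ray *finite* if $\psi(v_\rho)=0$, and *infinite* otherwise. Call a cone finite if all its rays are finite. For a finite cone $\sigma$ define a complex by
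$$C^p_{\sigma,q}=\bigoplus_\tau\operatorname{Gr}_qB_{\sigma\cup\tau},$$
where $\tau$ runs over the sets of $p$ infinite rays with $\sigma\cup\tau\in\Sigma$. Write $e(X)=\sum_k(-1)^k[IH^k_c(X)]$, a class in the Grothendieck group of graded-polarizable mixed Hodge structures.

**Theorem B.** *For an affine normal $T$-variety $X$ with a presentation,*
$$e(X)=\sum_{\sigma\text{ finite}}\ \sum_{p,k}(-1)^{|\sigma|+p+k}\big[H^p(C^\bullet_{\sigma,n-p})^k\big],$$
*where the superscript $k$ is the degree in $B$. If $X$ is a complete normal $T$-variety covered by $T$-stable affine open sets $X_1,\dots,X_l$, then $(-1)^k[IH^k(X)]$ is the weight $k$ part of*
$$\sum_{\emptyset\ne S\subseteq\{1,\dots,l\}}(-1)^{|S|-1}\,e\Big(\bigcap_{a\in S}X_a\Big).$$

So the intersection Hodge numbers of every complete normal $T$-variety are computed by finite linear algebra from the polytopes and the cohomology diagram. The computation uses no stratification of $X$, no local systems, and no further information about cup products on $Y$.

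Theorems A and B involve ranks of matrices. They are not closed formulas in face numbers, and I do not claim such a formula in general. The next theorem gives one for the off-diagonal Hodge numbers, under a hypothesis on the base.

Let $\Sigma_J$ be the part of $\Sigma_\Delta$ lying in $N_{\mathbb R}\times\mathbb R^J_{\ge0}$. With $g$ the toric $g$-polynomial, put
$$h_J(t)=\sum_{\sigma\in\Sigma_J}t^{\dim\sigma}g(\sigma;t^{-1})(1-t)^{\dim T+|J|-\dim\sigma},\qquad \sum_j\ell_{I,j}t^j=\sum_{J\subseteq I}(-1)^{|I\setminus J|}h_J(t).$$

**Theorem C.** *In Theorem A, suppose that $H^{a,b}(D_I)=0$ for all $I$ whenever $a\ne b$ and $a+b\ne c-|I|$. Then for $a\ne b$,*
$$\dim IH^{a,b}(X)=\sum_{I,j}\ell_{I,j}\,h^{a-j,b-j}(D_I).$$

The hypothesis holds for every $D$ when $Y$ is a curve, a surface with $b_1=0$, or a projective space of any dimension.

**Theorem D.** *Let $Y^\circ\subset\mathbb P^c$ be the complement of an essential arrangement of hyperplanes indexed by a set $E$, embedded in $(\mathbb C^*)^E/\mathbb C^*$ by linear forms. Let $T$ be any torus. Let $X$ be the closure of $Y^\circ\times T$ in any complete toric variety with torus $((\mathbb C^*)^E/\mathbb C^*)\times T$. Then $IH^*(X)$ has only Hodge types $(a,a)$, and its Betti numbers depend only on the fan and on the matroid on $E$.*

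No transversality to the toric boundary is assumed. Toric varieties and matroid Schubert varieties are special cases.

Finally, de Cataldo, Haines and Li [dCHL] conjectured a strong form of the decomposition theorem over finite fields. A complex is *semisimple* if, over the finite field itself, it is a sum of shifted simple perverse sheaves. It is *Frobenius semisimple* if Frobenius acts semisimply on the cohomology of all its stalks. The toric case is treated in [dC], and [ABL, §1] asks about complexity one.

**Theorem E.** *Let $T$ be a split torus over a finite field, and let $f:X\to X'$ be a proper $T$-equivariant morphism of varieties. If $X$ is geometrically integral of complexity at most one, then $Rf_*IC_X$ is semisimple and Frobenius semisimple.*

### 1.5. What is borrowed

The description of the perverse filtration by the action of $L$ is due to de Cataldo and Migliorini [dCM]. Lemma 4.2 is a standard application of Saito's theory [Sa]. The decomposition theorem for toric maps [CMM] was applied to complexity one in [AL1]. The step that reduces everything to the cohomology diagram is Proposition 3.1. It is an analogue, for degenerating toric fibrations, of the known presentation of the cohomology of toric bundles; see [HKM].

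## 2. A toroidal model

**Lemma 2.1.** *A projective $X$ has a base and a presentation. For any $X$, finitely many nonempty $T$-stable affine open subsets have presentations over a common base.*

*Proof.* By Sumihiro's theorem, $X$ is covered by $T$-stable affine open sets. In one of them, invert homogeneous functions whose weights generate $M$. The resulting open set has the form $Y^\circ\times T$.

In the projective case, take an eigenbasis of the sections of a linearized very ample line bundle, and divide by one member. In the affine case, take homogeneous algebra generators. All these functions have the form $f\chi^m$ with $f\in\mathbb C(Y^\circ)^*$.

Shrink $Y^\circ$ so that it is smooth and affine, each $f$ is a unit, and $Y^\circ\times T$ lies in the given open sets. Then compactify $Y^\circ$ by Hironaka's theorem. ∎

For an affine presentation, let $\bar X$ be the normalization in $\mathbb C(X)$ of the closure of the image in $\mathbb P^s$. The same units present $\bar X$, and $X\subseteq\bar X$ is the preimage of $\mathbb A^s$. For a projective presentation put $\bar X=X$.

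Let $G=(\mathbb C^*)^r$. Let $Z$ be the smooth toric variety of $\Sigma$, with torus $T\times G$ and orbit closures $Z_\sigma$. The last $r$ coordinates define a projective toric morphism $\varpi:Z\to\mathbb A^r$.

Let $\hat Y\to Y$ be the $G$-torsor of trivializations of the line bundles $\mathcal O(D_i)$. Their canonical sections define an equivariant map $\zeta:\hat Y\to\mathbb A^r$. Locally it is $(y,g)\mapsto(g_iy_i)_i$, where $y_i$ is an equation of $D_i$. Since $D$ has simple normal crossings, $\zeta$ is smooth. Put
$$V=(\hat Y\times_{\mathbb A^r}Z)/G,\qquad V_\sigma=(\hat Y\times_{\mathbb A^r}Z_\sigma)/G,$$
and let $\gamma:V\to Y$ be the projection.

**Lemma 2.2.** *The variety $V$ is smooth and projective. It contains $X^\circ$ as the complement of the simple normal crossing divisor $\bigcup_\rho V_\rho$. The identity of $X^\circ$ extends to a morphism $\pi:V\to\bar X$, and $\sum_\rho\psi(v_\rho)V_\rho$ is the pullback of an ample divisor class. In the affine case, $\pi^{-1}(\bar X\setminus X)$ is the union of the $V_\rho$ with $\rho$ infinite.*

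*Proof.* Smoothness and normal crossings follow from the smoothness of $\zeta$. A linearized $\varpi$-ample line bundle descends to a $\gamma$-ample one, so $V$ is projective. The open orbit of $Z$ gives the open set $X^\circ$.

Let $u=f\chi^m$ have exponent $e=(m,a)$. Then $f/\zeta^a$ is a unit on $\hat Y$, and $u=(f/\zeta^a)\chi^e$ on the fibre product. Hence
$$\operatorname{div}u=\sum_\rho\langle e,v_\rho\rangle V_\rho .$$

On each cone of $\Sigma$, one exponent $e_{j_0}$ attains the minimum defining $\psi$. So all the $u_j/u_{j_0}$ are regular on the corresponding open subset of $V$. Thus $[u_0:\dots:u_s]$ is a morphism on $V$, and it pulls the hyperplane class back to $\sum\psi(v_\rho)V_\rho$. As $V$ is normal, this morphism factors through $\bar X$, which is finite over $\mathbb P^s$. If $u_0=1$, then $\sum\psi(v_\rho)V_\rho$ is the pullback of the hyperplane at infinity. ∎

The $V_\sigma$ may be empty or disconnected.

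## 3. The cohomology of the model

**Proposition 3.1.** *There are isomorphisms of graded Hodge structures $B_\sigma\cong H^*(V_\sigma)$. They identify $x_\rho$ with cup product by $[V_\rho]$, and the maps $B_\sigma\to B_\tau$ with restriction.*

*Proof.* Let $\mathbb A_I=\{z\in\mathbb A^r:z_i=0\text{ for }i\in I\}$, and let $Q_I$ be its constant sheaf. Put $K_\sigma=R\varpi_*\mathbb Q_{Z_\sigma}$. We work in equivariant derived categories [BL].

*Step 1: decomposition.* The $(T\times G)$-orbits in $\mathbb A^r$ have connected stabilizers, and their closures are the smooth spaces $\mathbb A_I$. By the equivariant decomposition theorem [BL, §5.3], $K_\sigma$ is a finite sum of shifts of the $Q_I$. This holds $(T\times G)$-equivariantly, and hence $G$-equivariantly.

*Step 2: morphisms between the $Q_I$.* The module
$$\operatorname{Hom}^*_G(Q_I,Q_J)=H^*_G(\mathbb A_J,\mathbb A_J\setminus\mathbb A_{I\cup J})$$
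is free over $H^*_G(\mathrm{pt})$ on the Thom class. That class is a composite of restrictions $Q_{I'}\to Q_{I'\cup i}$ and Gysin maps $Q_{I'\cup i}\to Q_{I'}[2]$.

The ring $H^*_G(\mathrm{pt})$ is generated by the classes of the hyperplanes $z_i=0$. Such a class acts on $Q_I$ as $\operatorname{gys}\circ\operatorname{res}$ if $i\notin I$, and as $\operatorname{res}\circ\operatorname{gys}$ if $i\in I$. So restrictions and Gysin maps generate all morphisms between the $Q_I$.

*Step 3: morphisms to $K_\sigma$.* The equivariant cohomology of a smooth toric variety is its face ring [BDP]. Thus $H^*_{T\times G}(Z_\sigma)=R_\sigma$. The orbit of a cone $\tau$ maps into $\mathbb A_I$ exactly when $I\subseteq I(\tau)$. So the open set $Z_\sigma\setminus\varpi^{-1}\mathbb A_I$ has equivariant cohomology $R_\sigma/R_\sigma(I)$. Therefore
$$\operatorname{Hom}^*_{T\times G}(Q_I,K_\sigma)=H^*_{T\times G}(Z_\sigma,Z_\sigma\setminus\varpi^{-1}\mathbb A_I)=R_\sigma(I).$$

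Precomposition with restriction is the inclusion $R_\sigma(I\cup i)\subseteq R_\sigma(I)$. Precomposition with the Gysin map, followed by this inclusion, is multiplication by the class $t_i$ of $\varpi^*\{z_i=0\}$. Since the inclusion is injective, precomposition with the Gysin map is itself multiplication by $t_i$.

The torus $T$ acts trivially on $\mathbb A^r$, so
$$\operatorname{Hom}^*_{T\times G}(Q_I,Q_J)=H^*_T(\mathrm{pt})\otimes\operatorname{Hom}^*_G(Q_I,Q_J).$$
By Step 1, forgetting $T$ therefore amounts to dividing by the $\theta_m$. This gives
$$\operatorname{Hom}^*_G(Q_I,K_\sigma)=A_\sigma(I).$$

*Step 4: evaluation.* Pullback along $\zeta$ is a functor $\zeta^*:D_G(\mathbb A^r)\to D_G(\hat Y)=D(Y)$. It sends $Q_I$ to $\mathbb Q_{D_I}$. It preserves restrictions and Gysin maps, because $\zeta$ is smooth. By proper base change, $\zeta^*K_\sigma=R\gamma_*\mathbb Q_{V_\sigma}$.

For any $K$ there is an evaluation map
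$$\Big(\bigoplus_I\operatorname{Hom}^*_G(Q_I,K)\otimes H^*(D_I)\Big)\Big/\big(a\phi\otimes\alpha-a\otimes\phi\alpha\big)\longrightarrow H^*(Y,\zeta^*K),$$
where $\phi$ runs over the morphisms between the $Q_I$. It is natural and additive in $K$. For $K=Q_J$ it is an isomorphism, since $a\otimes\alpha=\mathrm{id}\otimes a\alpha$ on the left. By Step 1 it is an isomorphism for $K=K_\sigma$. By Steps 2 and 3 its source is then $B_\sigma$. Naturality gives the statements about $x_\rho$ and about restriction.

It remains to check Hodge types. Let $x^a\in R_\sigma(I)$ be a nonzero monomial and put $\tau=\sigma\cup\operatorname{supp}a$. Write $x^a=x^b\prod_{\rho\in\tau\setminus\sigma}x_\rho$. The product is the Thom class of $Z_\tau$ in $Z_\sigma$. Hence $x^a\otimes\alpha$ is sent to $x^b\cdot\iota_*\gamma^*\alpha$, where $\iota:V_\tau\to V_\sigma$ is the inclusion and $\gamma$ maps $V_\tau$ to $D_I$. This has the stated Hodge type. ∎

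## 4. Proofs of Theorems A and B

We use the following results of [BBD] and [Sa].

- If $\varphi:W\to S$ is projective and $W$ is smooth, then $\mathcal P^q(W):={}^p\mathcal H^q(R\varphi_*\mathbb Q_W)$ is a polarizable pure Hodge module of weight $q$, and $R\varphi_*\mathbb Q_W\cong\bigoplus_q\mathcal P^q(W)[-q]$.
- Polarizable pure Hodge modules of a given weight form a semisimple category.
- They satisfy the relative hard Lefschetz theorem for projective morphisms.

**Lemma 4.1** [dCM]. *Suppose $S$ is projective, and let $L$ be the pullback of an ample class. Then $\operatorname{Gr}_qH^k(W)=H^{k-q}(S,\mathcal P^q(W))$, compatibly with restriction to smooth closed subvarieties of $W$.*

*Proof.* The decomposition above splits $H^*(W)$ into $L$-stable summands $H^{*-q}(S,\mathcal P^q(W))$. By hard Lefschetz, the $q$-th summand is a sum of strings with centre $q$. So $P_\bullet$ is the perverse filtration, whose graded pieces are functorial. ∎

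**Lemma 4.2.** *Let $\bigcup_\rho E_\rho$ be a simple normal crossing divisor in $W$, with complement $j:W^\circ\to W$ and intersections $E_\sigma$. Let $\mathcal P^q_\bullet$ be the restriction complex with $p$-th term $\bigoplus_{|\sigma|=p}\mathcal P^q(E_\sigma)$.*

1. *We have $H^p(\mathcal P^q_\bullet)=\operatorname{Gr}^W_q\,{}^p\mathcal H^{p+q}(R\varphi_*j_!\mathbb Q_{W^\circ})$, where $\operatorname{Gr}^W$ refers to the weight filtration.*
2. *If $\varphi$ embeds $W^\circ$ as a dense open subset of $S$, and $d=\dim S$, then $0\to IC_S\to\mathcal P^d_\bullet$ is split exact.*

*Proof.* The resolution $\mathbb Q_W\to\bigoplus_\rho\mathbb Q_{E_\rho}\to\cdots$ of $j_!\mathbb Q_{W^\circ}$ underlies its weight filtration. It gives a spectral sequence of mixed Hodge modules
$$E_1^{p,q}=\bigoplus_{|\sigma|=p}\mathcal P^q(E_\sigma)\ \Longrightarrow\ {}^p\mathcal H^{p+q}(R\varphi_*j_!\mathbb Q_{W^\circ}).$$
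Row $q$ is pure of weight $q$, so the sequence degenerates at $E_2$. This proves (1).

In (2), $R\varphi_*j_!$ is extension by zero from $W^\circ$ to $S$, which is right $t$-exact. The abutment therefore vanishes for $p+q>d$. So $H^p(\mathcal P^d_\bullet)=0$ for $p>0$.

The abutment in degree $d$ has weights at most $d$. By adjunction, it has no nonzero quotient supported on $S\setminus W^\circ$. Its weight $d$ quotient is semisimple and restricts to $\mathbb Q_{W^\circ}[d]$, so it equals $IC_S$. The resulting exact sequence splits by semisimplicity. ∎

*Proof of Theorem A.* Apply Lemma 4.2(2) to $\pi:V\to X$ and the divisor $\bigcup V_\rho$. The sequence is split, so it stays exact after applying $H^{k-n}(X,-)$. By Lemmas 2.2 and 4.1 and Proposition 3.1,
$$H^{k-n}(X,\mathcal P^n(V_\sigma))=\operatorname{Gr}_nB^k_\sigma ,$$
compatibly with the differentials. ∎

*Proof of Theorem B.* Let $X$ be affine, with inclusion $i:X\to\bar X$. Apply Lemma 4.2(2) on $\bar X$ and restrict to $X$. By Lemma 2.2, only finite cones contribute. Since $i$ is an affine open immersion, $i_!$ is exact. In the Grothendieck group of mixed Hodge modules on $\bar X$ we get
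$$[i_!IC_X]=\sum_{\sigma\text{ finite}}(-1)^{|\sigma|}\,[i_!i^*\mathcal P^n(V_\sigma)].$$

Let $j$ be the inclusion of $V_\sigma\cap\pi^{-1}X$ in $V_\sigma$. By exactness of $i_!$ and base change,
$$i_!i^*\mathcal P^n(V_\sigma)={}^p\mathcal H^n(R\pi_*j_!\mathbb Q).$$
Apply Lemma 4.2(1) to $V_\sigma$ and the divisor cut out by the infinite rays. It shows that the class of this object is $\sum_p[H^p(\mathcal P^{n-p}_\bullet)]$.

By semisimplicity, hypercohomology commutes with taking the cohomology of $\mathcal P^q_\bullet$. Lemma 4.1 and Proposition 3.1 therefore give
$$H^{k-q}\big(\bar X,H^p(\mathcal P^q_\bullet)\big)=H^p(C^\bullet_{\sigma,q})^k .$$
Now $e(X)$ is $(-1)^n$ times the Euler characteristic of $i_!IC_X$. For $q=n-p$ we have $(-1)^{n+k-q}=(-1)^{k+p}$. This gives the first formula.

The class $e$ satisfies inclusion–exclusion for open covers. If $X$ is complete, then $IH^k_c(X)=IH^k(X)$ is pure of weight $k$ [Sa]. This gives the second statement. ∎

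**Example.** Let $X=\mathbb P^2$ with weights $(0,1,1)$. Take $Y=\mathbb P^1$ with coordinate $y$, $D=\{0,\infty\}$, and the presentation $(1,\chi,y\chi)$. We may choose $\Sigma$ so that $V$ is the blow-up of the isolated fixed point.

Then $B_\emptyset$ has two strings, in degrees $\{0,2,4\}$ and $\{2\}$, both with centre $2$. Among the other $B_\sigma$, the only string with centre $2$ is the point class of the exceptional curve. Theorem A gives the Poincaré polynomial $(1+2t^2+t^4)-t^2$, as it should.

## 5. Proofs of Theorems C and D

*Proof of Theorem C.* Fix $\delta\ne0$ and put $H_I=\bigoplus_{a-b=\delta}H^{a,b}(D_I)$. By hypothesis, $H_I$ lies in degree $c-|I|$. So all restriction and Gysin maps vanish on it, for degree reasons.

For a sum $K$ of shifts of the $Q_J$, let $\mu_I(K)$ be the quotient of $\operatorname{Hom}^*_G(Q_I,K)$ by the span of the composites $a\circ\operatorname{res}$ and $a\circ\operatorname{gys}$. By Step 2 of Proposition 3.1, $\mu_I(Q_J)$ is $\mathbb Q$ if $I=J$, and $0$ otherwise. Thus $\mu_I$ is an additive functor that records the graded multiplicity of $Q_I$. By the relations (1), the part of $B_\sigma\otimes\mathbb C$ with $a-b=\delta$ is
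$$\bigoplus_I\mu_I(K_\sigma)\otimes H_I .$$

Factor $\varpi$ as $Z\xrightarrow{\varphi}Z'\xrightarrow{\varpi'}\mathbb A^r$, where $Z'$ is the toric variety of $\Sigma_\Delta$. Put $d=\dim Z'=n-c+r$. The class $L$ is pulled back from a $\varpi'$-ample class on $Z'$. Decomposing $R\varphi_*\mathbb Q_{Z_\sigma}$ gives an $L$-stable decomposition
$$\mu_I(K_\sigma)=\bigoplus_q\mu_I\big(R\varpi'_*\mathcal P^q(Z_\sigma)[-q]\big).$$

The sheaf $Q_I[r-|I|]$ is perverse. So by relative hard Lefschetz for $\varpi'$, the $q$-th summand consists of strings with centre $q-r+|I|$. After tensoring with $H_I$ the centre is $q-r+c$. This equals $n$ exactly when $q=d$.

The $\delta$-part of the complex in Theorem A is therefore
$$\bigoplus_I\mu_I\big(R\varpi'_*\mathcal P^d_\bullet[-d]\big)\otimes H_I .$$
By Lemma 4.2(2) for $\varphi$, the complex $\mathcal P^d_\bullet$ is a split resolution of $IC_{Z'}$. The splitting is equivariant, because equivariant perverse sheaves for a connected group form a full subcategory. Hence the $\delta$-part of $IH^*(X)$ is
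$$\bigoplus_I\mu_I\big(R\varpi'_*IC_{Z'}[-d]\big)\otimes H_I .$$

To find these multiplicities, take the stalk of $R\varpi'_*IC_{Z'}[-d]$ at the point with $z_i=0$ for $i\in J$ and $z_i=1$ otherwise. This stalk is $\bigoplus_{I\subseteq J}\mu_I$. Contracting $\mathbb A^J$ to the origin identifies it with the intersection cohomology of the toric variety of $\Sigma_J$. That fan has convex full-dimensional support, so the Poincaré polynomial is $h_J(t^2)$ by [BBFK]. Möbius inversion finishes the proof. ∎

*Proof of Theorem D.* Normalization does not change intersection cohomology, so replace $X$ by its normalization. Take for $Y$ the maximal wonderful compactification of $Y^\circ$ [DP]. Its boundary divisors $D_F$ are indexed by the nonempty proper flats of the matroid.

By [DP], the ring $H^*(Y)$ has a presentation on the classes $[D_F]$ that depends only on the matroid, and $H^*(Y)\to H^*(D_I)$ is surjective. By Poincaré duality, the kernel of this map is the annihilator of $\prod_{F\in I}[D_F]$. Restrictions are then quotient maps, and Gysin maps are multiplication by $[D_F]$. So the cohomology diagram depends only on the matroid, and it has only Hodge types $(a,a)$.

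The affine toric charts induce an affine cover of $X$ that is closed under intersection. Each member is presented by $1$ together with monomial generators of the toric chart. Such a monomial restricts to $\chi^m\prod_{i\in E}l_i^{b_i}$, where the $l_i$ are the linear forms. Its order along $D_F$ is $\sum_{i\in F}b_i$. So the polytopes depend only on the fan and the matroid. Theorem B gives both assertions. ∎

## 6. Proof of Theorem E

We use $\overline{\mathbb Q}_\ell$-coefficients over a finite field $\mathbb F$. Semisimplicity and Frobenius semisimplicity pass to direct summands and can be checked after a finite extension of $\mathbb F$; see [dCHL]. We make such extensions freely. Call a proper scheme $F$ *pure* if each geometric cohomology group $H^i(F)$ is pure of weight $i$.

The following is the usual contraction argument [Spr].

**Lemma 6.1.** *Let $h:W\to U$ be a proper morphism, equivariant for a split torus. Assume that $W$ is smooth, and that $U$ is integral and affine with only constant invariant functions. Then the fibre over a point of a closed orbit is pure.*

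*Proof.* Let $\omega$ be the weight cone of $\mathcal O(U)$, and let $\Lambda$ be the largest linear subspace of $\omega$. A nonzero homogeneous function with weight in $\Lambda$ is a unit. Indeed, some power of it times a function of the opposite weight is a nonzero constant. So these functions span the coordinate ring of a single orbit $O$.

Choose a cocharacter that vanishes on $\Lambda$ and is positive on $\omega\setminus\Lambda$. It contracts $U$ onto $O$, which is thus the only closed orbit. Let $i:O\to U$ be the inclusion and $\kappa:U\to O$ the retraction.

The complex $K=Rh_*\overline{\mathbb Q}_\ell$ is equivariant and pure of weight $0$. The contraction principle gives $\kappa_*K\cong i^*K$. The left side has weights $\ge0$ and the right side has weights $\le0$, so $i^*K$ is pure. Its cohomology sheaves are lisse on the smooth variety $O$, so it is pointwise pure. ∎

*Step 1: a resolution.* We may assume that $X$ is normal. The torus acts through a quotient torus that acts faithfully. The constructions of §2 are valid over $\mathbb F$ when $\dim Y\le1$.

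Cover $X$ by $T$-stable affine open sets $X_a$. Choose a common base, and one fan $\Sigma$ refining the fans of all their presentations. This gives a smooth projective variety $V$ with open subsets $V_a$ that are proper over $X_a$.

The maps $V_a\to X_a$ glue to a birational morphism $\pi:W=\bigcup V_a\to X$. The set $V_a$ is dense in $\pi^{-1}X_a$, and closed in it by properness. So $V_a=\pi^{-1}X_a$, and $\pi$ is proper. The variety $W$ is smooth and quasi-projective.

Suppose $Y$ is a curve. Near any point $y\in Y$, the map $\gamma:V\to Y$ is the pullback, along a local coordinate at $y$, of a toric morphism $Z_1\to\mathbb A^1$. Here $Z_1$ is smooth with torus $T\times\mathbb G_m$. In particular, every fibre of $\gamma$ is a finite union of $T$-orbits. This last statement also holds when $Y$ is a point.

In Steps 2 and 3, $g:W\to X'$ is any proper equivariant morphism and $F=g^{-1}(x)$.

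*Step 2: $F$ is pure.* By Stein factorization we may assume that $g_*\mathcal O_W=\mathcal O_{X'}$. Then $X'$ is normal. Choose a $T$-stable affine open set $U\ni x$ in which the orbit of $x$ is closed. The set $Y_U=\gamma(g^{-1}U)$ is open in $Y$, and $\mathcal O(U)^T=\mathcal O(Y_U)$. If $Y_U=Y$, Lemma 6.1 applies.

Otherwise $Y_U$ is an affine curve, and $F$ lies over a single point $y\in Y_U$. Let $u_j=f_j\chi^{m_j}$, for $1\le j\le s$, generate $\mathcal O(U)$. The open subset of $V$ where all the $u_j$ are regular maps to $U$. It contains $g^{-1}U$ as a dense subset that is proper over $U$, so it equals $g^{-1}U$.

Take a neighbourhood $Y'\subseteq Y_U$ of $y$ with an étale coordinate $z$, such that $V|_{Y'}=Y'\times_{\mathbb A^1}Z_1$ and each $f_j$ is a unit times $z^{a_j}$. Put $e_j=(m_j,a_j)$. Let $Z_2\subseteq Z_1$ be the open toric subvariety where all the $\chi^{e_j}$ are regular, and let
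$$h=(z,\chi^{e_1},\dots,\chi^{e_s}):Z_2\to\mathbb A^{1+s}.$$
The functions $\chi^{e_j}$ embed $U|_{Y'}$ as a closed subscheme of $Y'\times\mathbb A^s$. Under this embedding, $g$ becomes the base change of $h$ along $z$.

So $h$ is proper over $z(Y')\times\mathbb A^s$, and hence everywhere by equivariance. Moreover $F$ is a fibre of $h$. The Stein factorization of $h$ has a toric target, whose stable affine open sets have only constant invariants. Lemma 6.1 now shows that $F$ is pure.

*Step 3: Frobenius is semisimple on $H^*(F)$.* Let $S$ be the reduced identity component of the stabilizer of $x$. A $T$-orbit meets $F$ in finitely many $S$-orbits. By Step 1, each fibre of $\gamma|_F$ is a finite union of $S$-orbits. So each irreducible component of $F$ has complexity at most one for $S$.

Apply Step 1 to the normalized components. We get a surjection $\tilde F\to F$, where $\tilde F$ is smooth and projective and $\dim\tilde F^S\le1$. By the motivic Białynicki-Birula decomposition [Br], the Frobenius module $H^*(\tilde F)$ is a sum of Tate twists of the cohomology of points and smooth projective curves. It is semisimple by Weil's theorem for curves.

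By cohomological descent and Deligne's weight bounds, the kernel of $H^i(F)\to H^i(\tilde F)$ has weights less than $i$. It vanishes by Step 2. So Frobenius acts semisimply on $H^i(F)$.

*Step 4: conclusion.* By Step 3, $Rg_*\overline{\mathbb Q}_\ell$ is Frobenius semisimple. The morphism $g$ is projective, so relative hard Lefschetz splits this complex over $\mathbb F$ into its shifted perverse cohomology sheaves.

By [BBD, 5.3.9], each of these is a sum of objects $\mathcal S\otimes E_j$. Here $\mathcal S$ is simple, and $E_j$ is a unipotent Jordan block of size $j$ for Frobenius. At a point where $\mathcal S$ has a nonzero stalk, Frobenius semisimplicity forces $j=1$. Thus $Rg_*\overline{\mathbb Q}_\ell$ is also semisimple.

Taking $g=\pi$ shows that $IC_X$ is a direct summand of $R\pi_*\overline{\mathbb Q}_\ell[n]$ over $\mathbb F$. So $Rf_*IC_X$ is a direct summand of $R(f\pi)_*\overline{\mathbb Q}_\ell[n]$. Taking $g=f\pi$ proves the theorem. ∎
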